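\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SLC}{\mathrm{SL}_2(\C)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Seminorms of the $(-2,3,n)$ pretzel knot]
{A direct calculation of the Culler-Shalen seminorms of the $(-2,3,n)$ pretzel knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Mattman's theorem, which lists the
components of the $\SLC$-character variety of a hyperbolic $(-2,3,n)$ pretzel
knot and determines their Culler-Shalen seminorms. In suitable trace
coordinates the norm curve is given by two equations of three terms each, and
the slope $2n+6$ is a simple linear expression in the meridian. The norm is
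then found by counting poles.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a hyperbolic knot in $S^3$. Each curve in the $\SLC$-character
variety of $K$ defines a seminorm on the homology of the boundary torus, and
these seminorms restrict the cyclic and finite surgeries on $K$
\cite{CGLS,BZ}. Mattman \cite[Theorem 1.6]{Ma} found all the curves and all the
seminorms of the $(-2,3,n)$ pretzel knots. His argument is indirect. He counts
characters of the double branched cover and of two Seifert fibred surgeries,
finds their multiplicities by group cohomology, and combines the counts with
the Hatcher-Oertel boundary slopes to obtain a system of inequalities. Solving
it requires the structure of a toroidal surgery and separate arguments for
$-9\le n\le -1$.

Tran \cite{Tr1} later gave an elementary proof, by elimination, of the part of
the theorem that counts components. That proof does not treat the seminorms,
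and we know of no second proof of the formulas for them. In particular,
Tamura and Yokota \cite{TY} obtained a recursion for a multiple of the
$A$-polynomial, but the determination of the $A$-polynomial from it by
Garoufalidis and Mattman \cite{GM} uses Mattman's theorem as an input.

Here we prove the whole theorem from the definition of the seminorm. We use no
boundary slopes, Dehn fillings, cohomology, hyperbolic geometry or machine
computation, and small values of $n$ need no separate treatment. The point is a
choice of coordinates. The knot group has one relation, and the
Cayley-Hamilton theorem collapses each side of it at the cost of one trace.
We keep these two traces, $\xi$ and $\eta$, as coordinates instead of
expanding them. The norm curve and the class $\sigma$ of slope $2n+6$ then
become
$$
\eta^2+B\eta=1,\qquad \xi^2+C\eta=1,\qquad
\rho(\sigma)=C\eta\, I-B\xi\,\rho(\mu),
$$
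where $\mu$ is the meridian and $B$, $C$ are consecutive Chebyshev polynomials
in a third trace.

Several ingredients come from earlier work. The presentation of the group is
that of Le and Tran \cite{LT} and Nakae \cite{Na}, and the word for the
longitude is Nakae's. We rederive both in order to cover either sign of $n$
with one convention. Our curve is another model of the plane curve in
\cite{Tr1}, and the observation that $B^2+4$ is not a square is taken from
there. Chen \cite{Ch} studies pretzel knots by the same Cayley-Hamilton
identities, and also writes the longitude as a combination of $I$ and the
meridian; Tran \cite{Tr2} applies Chen's eigenvalue formula to the present
family in work on orderability. Reading a seminorm from valuations of
eigenvalues is standard; see \cite[Chapter 1]{CGLS}. Our contribution is the
three formulas above and the short calculation that they allow.

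\section{Preliminaries, Results, and Outline}

\subsection*{The Knot}

Let $K_n$ be the $(-2,3,n)$ pretzel knot, with the handedness for which all
crossings of the usual diagram are positive when $n>0$. Throughout, $n$ is odd
and different from $1$, $3$ and $5$; these are the hyperbolic members of the
family. Equivalently,
$$n=2m+3,\qquad |m|\ge2 .$$
Put $\eps=1$ if $3\mid n$ (that is, if $3\mid m$) and $\eps=0$ otherwise. Let
$E$ be the knot exterior, $\pi$ its fundamental group, and $\mu,\lambda$ a
standard meridian and preferred longitude. If $\gamma=\mu^p\lambda^q$ and the
fraction $u/v$ is in lowest terms, then $\Delta(\gamma,u/v)=|pv-qu|$.

\subsection*{Characters and Seminorms}

The characters of representations $\pi\to\SLC$ form an affine algebraic set $X$
\cite[Corollary 1.4.5]{CS}. For $\gamma\in\pi_1(\partial E)$ put
$f_\gamma(\chi)=\chi(\gamma)^2-4$. If $X_i\subset X$ is an irreducible curve,
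$\|\gamma\|_i$ is the degree of $f_\gamma$ on the smooth projective model of
$X_i$, that is, its number of poles. This function extends uniquely to the
\emph{Culler-Shalen seminorm} on $H_1(\partial E;\R)$, and $s_i$ denotes its
least positive value on integral classes. We call $X_i$ a \emph{norm curve} if
$\|\cdot\|_i$ is a norm, and an \emph{$r$-curve} if $\|\cdot\|_i$ is non-zero
but vanishes on the slope $r$.

We use the Fricke-Vogt theorem (see \cite{Go}): the trace of any word in
$a,w\in\SLC$ is a polynomial in
$$x=\tr a,\qquad y=\tr w,\qquad z=\tr aw,$$
and every $(x,y,z)\in\C^3$ arises from some pair $a,w$. When $a$ and $w$
generate $\pi$, these coordinates identify $X$ with a closed subset of $\C^3$.

\subsection*{Chebyshev Polynomials}

Define $U_j\in\Z[y]$ for all $j\in\Z$ by $U_0=0$, $U_1=1$ and
$U_{j+1}+U_{j-1}=yU_j$. Then $U_j(2\cos\theta)=\sin j\theta/\sin\theta$, and for
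$j\neq0$ the polynomial $U_j$ has degree $|j|-1$ and simple roots. Set
$$A=U_{m+1},\qquad B=U_m,\qquad C=U_{m-1}.$$
These satisfy
\begin{equation}\label{eqABC}
A+C=yB,\qquad B^2-AC=1 .
\end{equation}
In particular $A=-C=\pm1$ at each root of $B$. Since $B(1)=0$ exactly when
$3\mid m$, the number of roots of $B$ other than $1$ is
$$N=|m|-1-\eps\ \ge 1 .$$

\subsection*{Results and Outline of the paper}

\begin{prop}\label{prpgroup}
The knot group has the presentation
$$\pi=\langle\, a,w \mid w\,(aw^{m+1}a)\,w=(awa)\,w^m\,(awa)\,\rangle ,$$
where $a=\mu$ and $w$ is homologous to $\mu^2$. The class
$\sigma=\mu^{2n+6}\lambda$ is $w(aw^{m+1})^2awa$.
\end{prop}

Let $Y\subset\C^3$ be the set of solutions $(y,\eta,\xi)$ of
\begin{equation}\label{eqY}
\eta^2+B\eta=1,\qquad \xi^2+C\eta=1 .
\end{equation}

\begin{prop}\label{prpcurves}
The set $Y$ is an irreducible curve, and the formulas
$$x=(\eta y+A-B)/\xi,\qquad z=\xi/\eta$$
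map it birationally onto a curve $X_0\subset X$. The irreducible components of
$X$ are the curve of reducible characters, $X_0$ and, when $3\mid n$, the line
$X_1=\{y=1,\ z=0\}$. These curves are distinct.
\end{prop}

\begin{prop}\label{prpsigma}
If the character of $\rho$ lies on $X_1$, then $\rho(\sigma)=I$. If it is the
image of a point of $Y$ with $\xi\ne0$, then
$\rho(\sigma)=C\eta\,I-B\xi\,\rho(\mu)$.
\end{prop}

From these three propositions we obtain the Main Theorem.

\begin{theorem}[Mattman]\label{thmM}
The components of $X$ are the curve of reducible characters, a norm curve $X_0$
and, exactly when $3\mid n$, an $r$-curve $X_1$ with $r=2n+6$ and $s_1=2$. On
$X_0$ we have $s_0=3(|n-2|-1)-2\eps$. For $n\ge7$,
$$
\|\gamma\|_0=2\Big[\Delta(\gamma,16)
+2\Delta\Big(\gamma,\frac{n^2-n-5}{(n-3)/2}\Big)
+\Big(\frac{n-5}{2}-\eps\Big)\Delta(\gamma,2n+6)\Big],
$$
and for $n\le-1$,
$$
\|\gamma\|_0=2\Big[\Delta(\gamma,10)
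+\Delta\Big(\gamma,\frac{2(n+1)^2}{n}\Big)
+\Big(\frac{1-n}{2}-\eps\Big)\Delta(\gamma,2n+6)\Big].
$$
\end{theorem}

Sections 2, 3 and 4 prove the propositions in turn. Section 5 counts the poles
of $f_\gamma$ and proves the theorem. Section 6 records what the count says
about ideal points.

\section{Proof of Proposition~\ref{prpgroup}}

Write $u^g=g^{-1}ug$ and $k=m+1$, so that $n=2k+1$. Rotate the usual diagram
through $180^\circ$ in its plane, so that the three columns contain $n$, $3$
and $-2$ half twists from left to right. In a positive half twist the overpass
runs from upper right to lower left.

Label each strand of a column by the Wirtinger loop passing beneath it from
left to right. Going down, a positive half twist changes the labels $(u,v)$ to
$(v,u^v)$. Hence $uv$ is constant along a column, and a full twist conjugates
both labels by $uv$. The two ends of an arc joining two columns have inverse
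labels. With $w=bc$, $g=(ac)^{-1}$ and $h=ba^{-1}$, the labels are therefore as
follows.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
\text{column} & n & 3 & -2\\ \hline
\text{top} & (b,\ c) & (c^{-1},\ a^{-1}) & (a,\ b^{-1})\\
\text{bottom} & (c^{w^k},\ b^{w^{k+1}}) &
((a^{-1})^{g},\ (c^{-1})^{g^2}) & (a^h,\ (b^{-1})^h)
\end{array}
$$
So $\pi$ is generated by the meridians $a,b,c$, and the bottom arcs give the
relations $a^h=c^{g^2}$, $c^{w^k}=b^h$ and $b^{w^{k+1}}=a^g$. Since
$hg^{-2}=wac$ and $w^kh^{-1}=w^kab^{-1}$, these say
\begin{equation}\label{eqW}
c=a^{wa},\qquad b=c^{w^ka},\qquad a=b^{w^{k+1}ac}.
\end{equation}
As usual, the last Wirtinger relation is redundant, and we use the other two to
eliminate $b$ and $c$. The second turns $w=bc$ into $w^kaw=cw^kac$, that is,
$$waw^kaw=(wac)\,w^{k-1}(wac).$$
The first says $wac=awa$. This gives the presentation.

The product of the overpasses met along the knot, starting at $a=\mu$ and taken
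with signs, is $\mu^e\lambda$ for some $e$. Inserting a power of the current
meridian anywhere in this product changes only $e$. In a column the overpasses
are $v=u^{-1}(uv)$, so up to such insertions they are the conjugating elements
used above. Thus the product of the three conjugating elements in \eqref{eqW},
$$wa\cdot w^ka\cdot w^{k+1}ac=w(aw^k)^2awa,$$
also has the form $\mu^e\lambda$. Abelianizing gives $e=4k+8=2n+6$. \qed

\section{Proof of Proposition~\ref{prpcurves}}

In this section and the next, $a$ and $w$ are matrices in $\SLC$ with trace
coordinates $(x,y,z)$, and scalars stand for multiples of $I$. For
$g,h\in\SLC$, the Cayley-Hamilton theorem gives
\begin{equation}\label{eqCH}
ghg=\tr(gh)\,g-h^{-1},\qquad w^j=U_jw-U_{j-1},\qquad w^{-j}=U_{j+1}-U_jw .
\end{equation}
In particular $awa=za-w^{-1}$ and $waw=zw-a^{-1}$. Let
$$\xi=\tr(aw^{m+1}),\qquad \eta=\tr(awaw^m)=z\tr(aw^m)-\tr(w^{1-m}).$$
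By \eqref{eqCH},
\begin{equation}\label{eqdef}
\xi=Az-Bx,\qquad \eta=z(Bz-Cx)-2B+Cy .
\end{equation}
The two sides of the relation in Proposition~\ref{prpgroup} are
\begin{align*}
w(aw^{m+1}a)w&=\xi\,waw-w^{1-m}=\xi(zw+a-x)-B+Cw,\\
(awa)w^m(awa)&=\eta\,awa-w^{-m}=\eta(za+w-y)-A+Bw .
\end{align*}
Comparing the coefficients of $a$, $w$ and $I$, we see that the relation holds
if
\begin{equation}\label{eqrel}
\xi=\eta z,\qquad \xi z=\eta+B-C,\qquad \xi x=\eta y+A-B .
\end{equation}
Conversely, every irreducible representation satisfies \eqref{eqrel}, because a
linear dependence among $I,a,w$ would force $a$ and $w$ to commute.

\begin{lemma}\label{lemY}
Let $x,y,z,\xi,\eta$ be any complex numbers satisfying \eqref{eqrel}. Then
\eqref{eqdef} implies \eqref{eqY}. If $\xi\ne0$, then \eqref{eqY} implies
\eqref{eqdef}.
\end{lemma}

\begin{proof}
By \eqref{eqrel} and \eqref{eqABC},
\begin{align*}
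\xi(Az-Bx)&=A(\eta+B-C)-B(\eta y+A-B)=1-C\eta,\\
\eta\big(z(Bz-Cx)-2B+Cy\big)&=B(\xi z-2\eta)-C(\xi x-\eta y)\\
&=B(B-C-\eta)-C(A-B)=1-B\eta .
\end{align*}
So multiplying the two equations \eqref{eqdef} by $\xi$ and by $\eta$ gives the
two equations \eqref{eqY}. For the converse, note that \eqref{eqY} forces
$\eta\neq0$.
\end{proof}

\begin{lemma}\label{lemirr}
The set $Y$ is an irreducible curve, on which $y$ has degree $4$ and $\xi$ is
not identically zero.
\end{lemma}

\begin{proof}
The ring defined by \eqref{eqY} is free of rank $4$ over $\C[y]$. It is
therefore enough to show that the two equations define successive quadratic
field extensions of $\C(y)$. If $B^2+4$ were the square of a polynomial $P$,
then $(P-B)(P+B)=4$ and $B$ would be constant. So the first extension is
quadratic. As $B^2+4$ has even degree, $\C(y,\eta)$ embeds in the field of
Laurent series in $1/y$, with $\eta=-B+{}$lower terms. There $1-C\eta$ has odd
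degree $\deg B+\deg C$, so it is not a square.
\end{proof}

\noindent\emph{The curve $X_0$.}
Take a point of $Y$ with $\xi\ne0$ and define $x,z$ as in the proposition. The
first and third equations of \eqref{eqrel} hold by definition, and the second
holds because $\xi^2=1-C\eta=\eta(\eta+B-C)$. By Lemma~\ref{lemY},
\eqref{eqdef} holds too. Thus, for matrices $a,w$ with coordinates $(x,y,z)$,
the numbers $\xi$ and $\eta$ are the traces so named above, and $a,w$ satisfy
the relation. We obtain a rational map $\phi$ from $Y$ to $X$ with left inverse
\eqref{eqdef}. Let $X_0$ be the closure of its image. Since also
$x=(Az-\xi)/B$, the map $\phi$ is regular except possibly where $\xi=B=0$.

\medskip
\noindent\emph{The line $X_1$.}
Suppose that $3\mid m$, $y=1$ and $z=0$. Then
\begin{equation}\label{eqline}
w^3=-I,\qquad w^m=\pm I,\qquad awa=-w^{-1}.
\end{equation}
The two sides of the relation are $-w^{m+1}$ and $w^{m-2}$, which are equal. So
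$X_1\subset X$.

\medskip
\noindent\emph{There are no other irreducible characters.}
An irreducible character satisfies \eqref{eqdef} and \eqref{eqrel}, so it gives
a point of $Y$ by Lemma~\ref{lemY}. Unless $\xi=B=0$, the same equations show
that it is the image of this point under $\phi$. If $\xi=B=0$, then
$A=-C=\pm1$, and \eqref{eqrel} gives $\eta=C$, $z=0$ and $y=1$. In this case
$B(1)=0$, so $3\mid m$ and the character lies on $X_1$.

\medskip
Finally, the reducible characters are those of the diagonal representations,
for which $w=a^2$. They form the curve $y=x^2-2$, $z=x^3-3x$. The function $y$
has degree $2$ on this curve, degree $4$ on $X_0$, and is constant on $X_1$, so
the curves are distinct. \qed

\section{Proof of Proposition~\ref{prpsigma}}

On $X_1$, equations \eqref{eqline} give $(aw^{m+1})^2=(aw)^2=-I$, so
$\rho(\sigma)=-w\cdot awa=I$.

At a point of $Y$ with $\xi\neq 0$, equations \eqref{eqCH} and \eqref{eqY} give
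$$
(aw^{m+1})^2a=\xi\,aw^{m+1}a-a=(\xi^2-1)a-\xi w^{-m-1}=-C\eta\,a-\xi w^{-m-1}.
$$
Multiply by $w$ on both sides and use $\eta z=\xi$:
$$
\rho(\sigma)a^{-1}=-C\eta\,(zw-a^{-1})-\xi(B-Cw)=C\eta\,a^{-1}-B\xi .
$$
This is the stated formula. \qed

\section{Proof of Main Theorem}

Proposition~\ref{prpcurves} lists the components, so it remains to find the
seminorms. Write $\gamma=\mu^p\lambda^q=\mu^i\sigma^j$, where
\begin{equation}\label{eqij}
i=p-(2n+6)q=p-(4m+12)q,\qquad j=q .
\end{equation}

The line $X_1$ has coordinate $x$, and $\rho(\sigma)=I$ on it. So $\tr\rho(\gamma)$
is a polynomial of degree $|i|$ in $x$, and
$\|\gamma\|_1=2|i|=2\Delta(\gamma,2n+6)$. Thus $X_1$ is a $(2n+6)$-curve with
$s_1=2$.

On $X_0$ we count poles with Puiseux series. For $y_0\in\C\cup\{\infty\}$ let
$t=y-y_0$, or $t=1/y$ if $y_0=\infty$. For a convergent Puiseux series $f$ with
leading term $ct^{-d}$, write $d(f)=d$. A \emph{branch} over $y_0$ is a solution
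$(\eta,\xi)$ of \eqref{eqY} in such series. There are four branches, forming
two \emph{pairs} $(\eta,\pm\xi)$. A point of the smooth projective model at
which $y$ has ramification index $e$ corresponds to $e$ branches, and a
rational function $f$ has order $-e\,d(f)$ there. So the degree of $f$ is the
sum of $\max(0,d(f))$ over all branches over all $y_0$.

On each branch choose a series $M$ with $M+M^{-1}=x$ and $d(M)\ge0$, so that
$d(M)=\max(0,d(x))$. By Proposition~\ref{prpsigma}, the eigenvalues of
$\rho(\sigma)$ corresponding to the eigenvalues $M$ and $M^{-1}$ of $\rho(\mu)$
are
\begin{equation}\label{eqL}
L=C\eta-B\xi M,\qquad L^{-1}=C\eta-B\xi M^{-1}.
\end{equation}
Hence $f_\gamma=(M^iL^j-M^{-i}L^{-j})^2$. Changing the sign of $\xi$ replaces
$(x,M,L)$ by $(-x,-M,L)$. It follows that
\begin{equation}\label{eqsum}
\|\gamma\|_0=4\sum_{\text{pairs}}\big|\,i\,d(M)+j\,d(L)\,\big| .
\end{equation}
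To find $d(M)$ we use two consequences of \eqref{eqdef} and \eqref{eqrel}, the
second being $x$ times the first:
\begin{equation}\label{eqx}
\eta B\,x=\xi(A-\eta),\qquad \eta B\,x^2=(A-\eta)(\eta y+A-B).
\end{equation}

\begin{lemma}\label{lemfin}
Among the pairs over finite values $y_0$, exactly $N$ have
$(d(M),d(L))=(\frac12,0)$. All the others have $d(M)=d(L)=0$.
\end{lemma}

\begin{proof}
By \eqref{eqY}, the series $\eta$, $\eta^{-1}=\eta+B$ and $\xi$ are bounded. So
is $\xi x$, by \eqref{eqrel}. Hence $L+L^{-1}=2C\eta-B\xi x$ is bounded, and
$d(L)=0$.

By \eqref{eqx}, $x$ is bounded unless $y_0$ is a root of $B$. Such a root is
simple and has $A(y_0)=\pm1$. The two choices of $\eta$ over it are ordinary
power series in $t$, with constant terms $A(y_0)$ and $-A(y_0)$. For these,
$(A-\eta)(\eta y+A-B)$ has constant term $0$ and $2(1-y_0)$ respectively. So
$d(x^2)=1$ for the second choice when $y_0\ne1$, and $x$ is bounded otherwise.
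\end{proof}

\begin{lemma}\label{leminf}
The two pairs over $\infty$ have the following orders.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc|cc}
 & d(\eta) & d(C\eta) & d(\xi) & d(B\xi) & d(M) & d(L)\\ \hline
m\ge2 & m-1 & 2m-3 & m-\frac32 & 2m-\frac52 & \frac12 & 2m-2\\
 & 1-m & -1 & 0 & m-1 & m & 2m-1\\ \hline
m\le-2 & m+1 & 1 & \frac12 & -m-\frac12 & -m-\frac32 & -2m-2\\
 & -m-1 & -2m-1 & -m-\frac12 & -2m-\frac32 & \frac12 & 2m+1
\end{array}
$$
\end{lemma}

\begin{proof}
The degrees of $(A,B,C)$ are $(m,m-1,m-2)$ if $m\ge2$, and $(-m-2,-m-1,-m)$ if
$m\le-2$. The two choices of $\eta$ have sum $-B$ and product $-1$, so their
orders are $d(B)$ and $-d(B)$. By parity, $d(C\eta)\ne0$ and $d(A)\ne d(\eta)$.
Leading terms therefore cannot cancel in $1-C\eta$ or in $A-\eta$, and
\eqref{eqY} and \eqref{eqx} give
\begin{align*}
d(\xi)&=\tfrac12\max\big(0,d(C\eta)\big),\\
d(x)&=d(\xi)+\max\big(d(A),d(\eta)\big)-d(\eta)-d(B).
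\end{align*}
This yields every column but the last, for which we use \eqref{eqL}. In the
first three rows $d(B\xi M)>d(C\eta)$, so $d(L)=d(B\xi M)$. In the fourth row
$d(C\eta)>d(B\xi M^{-1})$, so $d(L^{-1})=d(C\eta)$.
\end{proof}

Substituting the two lemmas in \eqref{eqsum}, we get
\begin{equation}\label{eqnorm}
\tfrac12\|\gamma\|_0=
\begin{cases}
N|i|+|i+(4m-4)j|+2\,|mi+(2m-1)j|, & m\ge2,\\
N|i|+|i+(4m+2)j|+|(2m+3)i+(4m+4)j|, & m\le-2 .
\end{cases}
\end{equation}
This is a norm. By \eqref{eqij}, $|i|=\Delta(\gamma,2n+6)$ and
\begin{align*}
i+(4m-4)j&=p-16q, & mi+(2m-1)j&=\tfrac{n-3}{2}\,p-(n^2-n-5)q,\\
i+(4m+2)j&=p-10q, & (2m+3)i+(4m+4)j&=np-2(n+1)^2q .
\end{align*}
Each of these forms has coprime coefficients in $(i,j)$, hence also in $(p,q)$.
Their absolute values are thus the distances in Theorem~\ref{thmM}. Moreover
$N=\frac{n-5}2-\eps$ for $n\ge7$ and $N=\frac{1-n}2-\eps$ for $n\le-1$. This
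proves both formulas for $\|\gamma\|_0$.

It remains to find $s_0$. Taking $(i,j)=(1,0)$ in \eqref{eqnorm} gives
$$\|\mu\|_0=3(|n-2|-1)-2\eps\le 6|m| .$$
Classes with $j=0$ are powers of $\mu$, so suppose $j\neq0$. We claim that
$\frac12\|\gamma\|_0\ge4|m|-2$. As $N\ge1$, the triangle inequality bounds the
sum of the first two terms of \eqref{eqnorm} below by $(4|m|-2)|j|$ if
$m\le-2$, and by $(4m-4)|j|$ if $m\ge2$. This proves the claim unless $m\ge2$
and $|j|=1$. In that case the third term supplies the missing $2$, because
$m\nmid 2m-1$. Since $4|m|-2\ge3|m|$, we conclude that $s_0=\|\mu\|_0$. \qed

\section{Applications}

The consequences of Theorem~\ref{thmM} for Dehn surgery and Newton polygons are
worked out in \cite[Section 7]{Ma}. The proof above also counts the ideal
points of $X_0$, that is, the points of its smooth projective model at which
$x$, $y$ or $z$ has a pole. The norm alone does not give this count, as is
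noted in \cite{IMS} for the slope $37/2$ of $K_7$. We say that an ideal point
has slope $r$ if $r$ is the only slope for which $f_r$ is finite there.

\begin{prop}
The curve $X_0$ has $N$ ideal points of slope $2n+6$. If $n\ge7$ it has three
others, one of slope $16$ and two of slope $2(n^2-n-5)/(n-3)$. If $n\le-1$ it
has two others, of slopes $10$ and $2(n+1)^2/n$.
\end{prop}

\begin{proof}
Since $z=\xi/\eta$ is bounded over finite $y_0$, the ideal points come from the
$N$ pairs of Lemma~\ref{lemfin} and the two pairs of Lemma~\ref{leminf}, whose
slopes were found above. Distinct pairs give distinct points, as they differ in
the limit of $y$ or of $\eta$. If $d(x)\notin\Z$, then $y$ is ramified and the
two branches of the pair belong to a single point. The only other case is the
second row of the table. There $\xi$ tends to $1$ on one branch and to $-1$ on
the other, so there are two points.
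\end{proof}

\begin{thebibliography}{CGLS}

\bibitem[BZ]{BZ} S. Boyer and X. Zhang, \emph{Finite Dehn surgery on knots},
J. Amer. Math. Soc. \textbf{9} (1996), 1005--1050.

\bibitem[Ch]{Ch} H. Chen, \emph{Character varieties of even classical pretzel
knots}, arXiv:1810.07998.

\bibitem[CGLS]{CGLS} M. Culler, C. McA. Gordon, J. Luecke and P. B. Shalen,
\emph{Dehn surgery on knots}, Ann. of Math. \textbf{125} (1987), 237--300.

\bibitem[CS]{CS} M. Culler and P. B. Shalen, \emph{Varieties of group
representations and splittings of $3$-manifolds}, Ann. of Math. \textbf{117}
(1983), 109--146.

\bibitem[GM]{GM} S. Garoufalidis and T. W. Mattman, \emph{The $A$-polynomial of
the $(-2,3,3+2n)$ pretzel knots}, New York J. Math. \textbf{17} (2011),
269--279.

\bibitem[Go]{Go} W. M. Goldman, \emph{Trace coordinates on Fricke spaces of
some simple hyperbolic surfaces}, Handbook of Teichm\"uller Theory II, Eur.
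Math. Soc., 2009; arXiv:0901.1404.

\bibitem[IMS]{IMS} M. Ishikawa, T. W. Mattman and K. Shimokawa,
\emph{Exceptional surgery and boundary slopes}, arXiv:math/0211147.

\bibitem[LT]{LT} T. T. Q. Le and A. T. Tran, \emph{On the AJ conjecture for
knots}, arXiv:1111.5258.

\bibitem[Ma]{Ma} T. W. Mattman, \emph{The Culler-Shalen seminorms of the
$(-2,3,n)$ pretzel knot}, J. Knot Theory Ramifications \textbf{11} (2002),
1251--1289; arXiv:math/9911085.

\bibitem[Na]{Na} Y. Nakae, \emph{A good presentation of $(-2,3,2s+1)$-type
pretzel knot group and $\R$-covered foliation}, arXiv:1208.5857.

\bibitem[TY]{TY} N. Tamura and Y. Yokota, \emph{A formula for the
$A$-polynomials of $(-2,3,1+2n)$-pretzel knots}, Tokyo J. Math. \textbf{27}
(2004), 263--273.

\bibitem[Tr1]{Tr1} A. T. Tran, \emph{The universal character ring of some
families of one-relator groups}, arXiv:1208.6339.

\bibitem[Tr2]{Tr2} A. T. Tran, \emph{$\mathrm{SL}_2(\R)$-representations and
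left-orderable surgeries of $(-2,3,2n+1)$-pretzel knots}, arXiv:2511.10606.

\end{thebibliography}

\end{document}
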